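\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\avg}{\operatorname*{avg}}

\title{Stationary Blocking Measures of Driven Exclusion Processes\\ Are Planar in Every Dimension}
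\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider finite range exclusion processes on $\bZ^d$ whose jump kernel is symmetric apart from a drift along one axis. We prove that for every $d\ge2$, each extremal stationary blocking measure has a planar front, and that the plane determines the measure. No translation invariance, moment bound or growth condition is assumed. Every plane transversal to the drift occurs, so this is a complete classification of the stationary blocking measures. For these measures it answers affirmatively two questions of Bramson and Liggett on the form of extremal stationary measures in higher dimensions.
\end{abstract}

\chapter*{Notation and Symbols}
\begin{itemize}
\item $k=d-1$. Sites are $z=(x,y)\in\bZ\times\bZ^k$, jumps are $w=(w_1,\bar w)$, and $e=(1,0)$.
\item Lane $y$ is the line $\bZ\times\{y\}$, and $B_R=\{y\in\bZ^k:|y|\le R\}$.
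\item $\nabla_wf(z)=f(z+w)-f(z)$ and $\partial f(z)=f(z)-f(z-e)$.
\item $\nabla^i$ is a product of $i$ differences in the variable $y$, with bounded steps.
\item $\omega_R(y)=R^{-k}(1+|y|^2/R^2)^{-(k+3)/2}$ for $R\ge1$, and $[f]_R=\sum_y\omega_R(y)f(y)$.
\item $\avg_Bf$ is the average of $f$ over $B$, and $*$ is convolution on $\bZ^k$.
\item $C$ and $c$ are positive constants that may depend on the jump kernel and on the slope $u$. Further dependence is shown by a subscript or stated in the text.
\end{itemize}

\chapter{Introduction}

A lattice gas pushed by an external field can jam. An empty region and a fully packed region then coexist, and the front between them stays at rest. In one dimension the front is a point. In higher dimensions it is a hypersurface, and one can ask, as in the problems of Bernstein and De Giorgi for elliptic equations, whether a front at rest has to be flat. This paper answers the question for exclusion processes driven along a coordinate axis.

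The exclusion process was introduced by Spitzer \cite{Sp}. For nearest neighbour kernels on $\bZ$, Liggett \cite{L76} showed that the extremal stationary measures are the Bernoulli measures and, when there is a drift, the blocking measures. The latter are empty far upstream and full far downstream. Blocking measures for other kernels on $\bZ$ were constructed in \cite{FLS,BM}, and the general one-dimensional picture was developed in \cite{BLM}.

Bramson and Liggett \cite{BL} began the corresponding study on $\bZ^d$. They determined the stationary product measures. They also introduced $v$-homogeneous measures, which look the same from all sites on a hyperplane orthogonal to $v$, and $v$-profile measures, which in addition pass from density $0$ to density $1$ in the direction $v$. They proved uniqueness results inside these classes and asked whether anything lies outside them. With the labels used in \cite{ABBS}, the questions are the following.
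\begin{itemize}
\item[(BL1)] Is every extremal stationary measure $v$-homogeneous for some $v$?
\item[(BL2)] Is every non-homogeneous one a $v$-profile measure for some $v$?
\end{itemize}
Amir, Bahadoran, Busani and Saada \cite{ABBS} answered versions of these questions for systems with finitely many lanes.

We answer both questions for blocking measures of axis-driven processes on the full lattice, in every dimension. The only assumption on the measure is that each lane is almost surely empty far upstream and full far downstream. A priori the front could be curved, thicken without bound away from the origin, and have no moments. We do not treat measures that are not blocking, or kernels with asymmetry off the axis.

The proof has two main ingredients. First, the position of the front in each lane obeys a linear heat equation with martingale noise, so it is a harness process in the sense of Hammersley \cite{Ham}. Running this equation from the remote past produces a martingale whose limit identifies a plane. This device was used for harnesses by Ferrari and Niederhauser \cite{FN}, and for their increments by Zhai \cite{Zh} and Sepp\"al\"ainen and Zhai \cite{SZ}. Here the strength of the noise depends on the unknown thickness of the front. The second ingredient controls this thickness: particles lying behind holes, on any scale, must soon create a proportional number of unequal neighbouring pairs. Its proof combines the coupling with a Bernoulli process behind Rezakhanlou's entropy inequalities \cite{Re} with a quadratic interaction functional, of the kind used by Tartar and Varadhan for conservation laws \cite{Ta}. The last step uses Liggett's coupling method \cite{L76}.

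Section \ref{s:model} describes the model. Section \ref{s:planar} introduces the planar measures, which serve as comparison states, and Section \ref{s:class} states the classification. All proofs are in Chapter \ref{c:proofs}. Appendix \ref{a:heat} collects the random walk estimates.

\chapter{The driven exclusion process and the main results}

\section{The model}\label{s:model}

Fix $d\ge2$. The jump kernel is
\begin{equation}\label{kernel}
p(w)=s(w)+b\,\ind\{w=e\},\qquad b>0,
\end{equation}
where $s\ge0$ has finite support, $s(w)=s(-w)$, $s(0)=0$, and $\supp p$ generates the group $\bZ^d$. In the exclusion process $\eta_t\in\{0,1\}^{\bZ^d}$, a particle at $z$ jumps to $z+w$ at rate $p(w)$ if that site is vacant. We write $\cL$ for the generator. The basic example is the nearest neighbour driven lattice gas, with rate $q+b$ to the right, rate $q\ge0$ to the left, and rate $1$ in the other directions.

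Copies of the process are always coupled by using the same Poisson clocks. This coupling preserves the pointwise order. The dynamics is invariant under $\eta(z)\mapsto1-\eta(-z)$, so statements about particles have counterparts for holes. The Bernoulli product measures are stationary. See \cite[Chapter VIII]{L85} for these facts.

Define
\[
\cS f=\sum_ws(w)\nabla_wf,\qquad \cA\varphi(y)=\sum_ws(w)\bigl[\varphi(y+\bar w)-\varphi(y)\bigr],
\]
and let $S_t=e^{t\cS}$ and $P_t=e^{t\cA}$. The same letters denote the transition kernels. The walk $P_t$ on $\bZ^k$ is symmetric and irreducible.

\begin{definition}
Let $H^-(z)=\sum_{i\ge0}\eta(z-ie)$ and $H^+(z)=\sum_{i\ge1}(1-\eta(z+ie))$. A probability measure is \emph{blocking} if $H^\pm(z)<\infty$ almost surely for all $z$. The \emph{height} in lane $y$ is then
\[
h(y)=x-H^-(x,y)+H^+(x,y),
\]
which does not depend on $x$.
\end{definition}

A \emph{plane} is a pair $(u,a)\in\bR^k\times\bR$. Given a plane, put
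\[
\psi(z)=x-u\cdot y-a,\qquad \tilde h(y)=h(y)-u\cdot y-a .
\]
Call $z$ \emph{misplaced} if $\eta(z)\ne\ind\{\psi(z)>0\}$. Let $G_r(y)$ be the number of misplaced sites in lane $y$ with $|\psi|\ge r$, and let $G=G_0$. We write $G(\eta_t)$ for this function of $y$ evaluated on $\eta_t$. Note that $|\tilde h|\le G+1$. A law is \emph{tempered} if $\bE[G]_1<\infty$. This does not depend on the plane.

Let $\alpha(z)$ be the indicator that $\eta(z)\ne\eta(z+w)$ for some $w\in\supp p$, and let $A(y)=\sum_x\alpha(x,y)$. Clearly
\begin{equation}\label{AG}
A(y)\le C+C\sum_{|y'-y|\le C}G(y').
\end{equation}
The drift does not move particles between lanes. For this reason the height satisfies a linear equation.

\begin{lemma}\label{l:harness}
Let the initial law be tempered. Then $\cL h=\cA h$, and for $\tau,t\ge0$ the difference $P_\tau h_t(y)-P_{\tau+t}h_0(y)$ is centred given $\eta_0$. With $\sigma=(1+\tau+t-t')^{1/2}$,
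\begin{equation}\label{harness}
\bE\bigl|P_\tau h_t(y)-P_{\tau+t}h_0(y)\bigr|^2\le C\int_0^t\sigma^{-k-2}\,(\omega_\sigma*\bE A_{t'})(y)\,dt' .
\end{equation}
\end{lemma}

\section{Planar stationary measures}\label{s:planar}

The result of this section is proved in Section \ref{s:pfplanar}.

Given a plane, start the process from $\eta_0(z)=\ind\{\psi(z)>\xi_y\}$, where the $\xi_y$ are independent and uniform on $[0,1]$. Let $\mu^T_{u,a}$ be the law of $\eta_t$ averaged over $t\in[0,T]$.

\begin{theorem}\label{t:planar}
Assume \eqref{kernel}. Every weak limit point $\nu$ of $\mu^T_{u,a}$, as $T\to\infty$, is a stationary blocking measure. Under $\nu$ we have $\bE h(y)=u\cdot y+a$, and for all $y$, $r\ge1$ and $\tau\ge0$,
\begin{equation}\label{planarbounds}
\bE G(y)\le C,\qquad \bE G_r(y)\le C/r,\qquad \bE\bigl(P_\tau\tilde h(y)\bigr)^2\le C(1+\tau)^{-k/2}.
\end{equation}
\end{theorem}

\section{Classification of blocking measures}\label{s:class}

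The results of this section are proved in Section \ref{s:pfclass}. The following is our main theorem.

\begin{theorem}\label{t:main}
Assume \eqref{kernel} and $d\ge2$. For each plane, $\mu^T_{u,a}$ converges to a measure $\mu_{u,a}$. The extremal stationary blocking measures are exactly the distinct measures $\mu_{u,a}$, $(u,a)\in\bR^{d-1}\times\bR$. Every stationary blocking measure is a mixture of them.
\end{theorem}

\begin{definition}[\cite{BL}]
A measure $\mu$ is \emph{$v$-homogeneous} if, for each finite $\Lambda\subset\bZ^d$, the probability $\mu\{\eta\equiv1\text{ on }z+\Lambda\}$ is a continuous function of $z\cdot v$. It is a \emph{$v$-profile measure} if, in addition, its density at $z$ tends to $0$ as $z\cdot v\to-\infty$ and to $1$ as $z\cdot v\to+\infty$.
\end{definition}

\begin{corollary}\label{c:BL}
Assume \eqref{kernel} and $d\ge2$. Every extremal stationary blocking measure is a $v$-profile measure for some $v$ with $v\cdot e>0$, and every such $v$ occurs.
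\end{corollary}

\begin{remark}
\begin{enumerate}
\item Blocking is a purely qualitative hypothesis. Theorems \ref{t:planar} and \ref{t:main} show that, for an extremal stationary measure, it forces the height variance and the expected thickness of the front to be bounded uniformly over all lanes.
\item For the nearest neighbour example with $q>0$, Theorems 2 and 3 of \cite{BL} show that $\mu_{u,a}$ is not a product measure when $u\ne0$.
\item The corollary settles (BL1) and (BL2) for blocking measures only. It says nothing about fronts between intermediate densities, or about profile measures that are not blocking.
\end{enumerate}
\end{remark}

\chapter{Proofs}\label{c:proofs}

Throughout, $j(z)=\eta(z)(1-\eta(z+e))$. The symmetry of $s$ gives
\[
\cL\eta=\cS\eta-b\,\partial j .
\]
The estimates of Lemma \ref{l:app} on $P_t$ and $\omega_R$ will be used freely.

\section{Proofs of the preliminary facts}

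\begin{lemma}\label{l:growth}
For a tempered initial law, any plane, and $X\ge(1+t)^{3/4}$,
\begin{align}
\bE G(\eta_t)&\le P_t\bE G(\eta_0)+C\sqrt{1+t},\label{growth}\\
\bE G_{2X}(\eta_t)&\le P_t\bE G_X(\eta_0)+CX^{-2}\bigl(1+\omega_{\sqrt{1+t}}*\bE G(\eta_0)\bigr).\label{tailgrowth}
\end{align}
\end{lemma}

\begin{proof}
Since $\cL\eta(z)\le\cS\eta(z)+b\eta(z-e)$, Gronwall's inequality shows that $\bE H^-_t$ is finite and grows at most polynomially in $z$. Summing along a half-lane gives $\cL H^-=\cS H^--bj$. Hence $\bE H_t^-\le S_t\bE H^-_0$, and likewise for $H^+$.

Put $\lambda(w)=|w_1-u\cdot\bar w|$. If $\psi(z)\le0$, then $H^-(z+w)$ exceeds the number of misplaced particles in lane $y+\bar w$ by at most $\lambda(w)+1$. Together with the same bound for holes, this gives \eqref{growth}.

If $\psi(z)\le-2X$ and $\lambda(w)\le X$, then $H^-(z+w)$ counts only particles with $\psi\le-X$. These $w$ give the first term in \eqref{tailgrowth}. Under $S_t$ the $n$th moment of $\lambda$ is at most $C_n(1+t)^{n/2}\le C_nX^{2n/3}$. By the Cauchy--Schwarz inequality and Lemma \ref{l:app}(a),
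\[
\sum_{w:\ \bar w=y',\ \lambda(w)>X}S_t(w)(1+\lambda(w))\le CX^{-2}\omega_{\sqrt{1+t}}(y').
\]
This bounds the contribution of the remaining $w$.
\end{proof}

By \eqref{growth} the law stays tempered. Together with \eqref{AG}, this makes the weighted sums and weighted jump rates below integrable.

\begin{proof}[Proof of Lemma \ref{l:harness}]
A jump from lane $y$ to another lane raises $h(y)$ by one and lowers the height of the other lane by one. Other jumps do not change $h$. Therefore
\[
\cL h(y)=\sum_{w:\,\bar w\ne0}s(w)\sum_x\bigl[\eta(x,y)-\eta((x,y)+w)\bigr]
=\sum_{w:\,\bar w\ne0}s(w)\bigl[h(y+\bar w)-w_1-h(y)\bigr]=\cA h(y).
\]
So $t'\mapsto P_{\tau+t-t'}h_{t'}(y)$ is a martingale. Its predictable quadratic variation grows at rate at most
\[
\sum_{y'}A_{t'}(y')\sum_ws(w)\bigl(P_{\tau+t-t'}(y'+\bar w-y)-P_{\tau+t-t'}(y'-y)\bigr)^2 .
\]
Lemma \ref{l:app}(a) now gives \eqref{harness}.
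\end{proof}

For two coupled processes $\eta,\zeta$, a \emph{discrepancy} is a site where they differ. Its sign is the sign of $\eta-\zeta$. Let $D(y)$ be the number of discrepancies in lane $y$.

\begin{lemma}\label{l:coupling}
For tempered initial laws, $\cL D=\cA D-\cR$ with $\cR\ge0$. In particular $\bE D_t\le P_t\bE D_0$. Moreover, the probability that at time $t$ there are two opposite discrepancies within distance $L$ of a given site $(x,y)$ is at most
\[
C_L\sum_{|y'-y|\le C_L}\int_t^{t+1}\bE\cR_{t'}(y')\,dt'.
\]
\end{lemma}

\begin{proof}
Let $o(z,w)$ be the indicator that $z$ and $z+w$ are opposite discrepancies. The symmetric clocks act on $|\eta-\zeta|(z)$ as $\cS|\eta-\zeta|(z)-2\sum_ws(w)o(z,w)$. The remaining clocks move discrepancies inside lanes, or remove an opposite pair. Thus the identity holds with $\cR(y)=2\sum_x\sum_wp(w)\,o((x,y),w)$.

The second claim is the argument of \cite{L76}. Any two sites are joined, in one of the two orders, by a self-avoiding path with steps in $\supp p$. On such a path, choose two opposite discrepancies with no discrepancy between them. By forward jumps along the path, we can move the doubly occupied sites between them ahead of the doubly vacant ones. We can then move the first discrepancy across the doubly vacant sites, and the doubly occupied sites past the second discrepancy. The two discrepancies are now one step apart. With probability at least $c_L$, this happens within time $1/2$ and the pair then stays in place until time $1$.
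\end{proof}

\section{Proof of the thickness estimate}

\subsection{Unstable sites}

Let $Q_\ell(z)=\{(x',y'):|x'-x|\le\ell,\ |y'-y|\le\sqrt\ell\}$, and let $\ell$ range over the numbers $20\cdot4^i$, $i\ge0$. We call $z$ \emph{unstable at scale $\ell$} if at least $c_0|Q_\ell|^2$ pairs $z_1,z_2\in Q_\ell(z)$ satisfy
\begin{equation}\label{inversion}
\eta(z_1)=1,\qquad\eta(z_2)=0,\qquad x_2-x_1\ge\ell/20 .
\end{equation}
The constant $c_0=c_0(d)>0$ is fixed by the next lemma.

\begin{lemma}\label{l:chain}
If $c_0$ is small enough, the following holds. Suppose $z$ is occupied and $z'=z+ne$ is vacant, with $n\ge1$. Then $z$ or $z'$ is unstable at some scale $\ell\le\max(20,4n)$.
\end{lemma}

\begin{proof}
Put $\Pi=\{(x,y):4^i\le x<2\cdot4^i,\ |y|\le2^i\}$ at level $i$, and let $\Pi_i=z+\Pi$ and $\Pi_i'=z'-\Pi$. Let $I$ be the largest integer $i\ge0$ with $5\cdot4^i\le n$. Consider the chain
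\[
\{z\},\ \Pi_0,\ \dots,\ \Pi_I,\ \Pi_I',\ \dots,\ \Pi_0',\ \{z'\},
\]
which is just $\{z\},\{z'\}$ if $n<5$. Any two consecutive sets lie in $Q_\ell(z)$ or in $Q_\ell(z')$, for some scale $\ell\le\max(20,4n)$. They have at least $c|Q_\ell|$ sites each, and the second lies at least $\ell/20$ to the right of the first. The particle density is $1$ in the first set of the chain and $0$ in the last. So for some consecutive pair, the first set is at least half full and the second is at least half empty.
\end{proof}

\begin{lemma}\label{l:unstable}
There are $M,c>0$, depending only on $p$, with the following property. If $z$ is unstable at scale $\ell$ in the deterministic configuration $\eta_0$, then
\[
\bE\int_0^{M\ell}\sum_{z'\in Q_{M\ell}(z)}\alpha_t(z')\,dt\ge c\,\ell\,|Q_\ell| .
\]
\end{lemma}

\begin{proof}
Take $z=0$. For bounded $\ell$ the claim is immediate, because some nearby site has $\alpha=1$ and keeps it for unit time with probability bounded below. So let $\ell$ be large and put $T=6\ell/b$.

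\emph{Step 1: a bilinear form.} Let $\phi(z)=\exp(-|x|/\ell-|y|/\sqrt\ell)$. Write $(f,g)=\sum\phi fg$, let $\|\cdot\|$ be the associated norm, and put $\Omega=\|1\|^2\asymp\ell^{1+k/2}$. We have
\[
\cS\phi+|\partial\phi|\le C\phi/\ell,\qquad|\nabla_w\phi|\le C\phi/\sqrt\ell\quad(w\in\supp s).
\]
Let $W_r=\exp r(\cS-\frac b2\partial)$. This is convolution with the law of the walk with rates $s+\frac b2\ind_{\{e\}}$. For $0\le\tau\le T$ set
\[
\cB_\tau(f,g)=\int_0^\tau(W_rf,S_rg)\,dr .
\]
This form is nonnegative on nonnegative functions, and
\begin{equation}\label{Bid}
\cB_\tau\bigl((\cS-\tfrac b2\partial)f,g\bigr)+\cB_\tau(f,\cS g)=(W_\tau f,S_\tau g)-(f,g).
\end{equation}
We claim that for bounded $f,g$,
\begin{equation}\label{Bbound}
|\cB_\tau(\partial f,g)|+|\cB_\tau(f,\partial g)|\le C\|f\|\,\|g\| .
\end{equation}
If $f_r$ is $W_rf$ or $S_rf$, then $\frac d{dr}\|f_r\|^2\le C\ell^{-1}\|f_r\|^2-\sum_ws(w)\|\nabla_wf_r\|^2$. Hence
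\[
\sup_{r\le T}\|f_r\|^2+\int_0^T\sum_ws(w)\|\nabla_wf_r\|^2\,dr\le C\|f\|^2 .
\]
Summation by parts then bounds $|\cB_\tau(\cS f,g)|$ and $|\cB_\tau(f,\cS g)|$ by $C\|f\|\|g\|$. Now \eqref{Bid} gives the bound on $\cB_\tau(\partial f,g)$. A summation by parts in $x$ shows that $\cB_\tau(f,\partial g)=-\cB_\tau(\partial f,g(\cdot-e))+O(\|f\|\|g\|)$. This proves \eqref{Bbound}.

\emph{Step 2: the functional.} Couple $\eta$ with a stationary process $\zeta$ started from the Bernoulli measure of density $1/2$. Put $m=\eta\zeta$, $\bar\eta=1-\eta$ and $\zeta'=\zeta(\cdot+e)$. The symmetric clocks exchange doubly occupied sites with other sites, and may create new ones. The clock of rate $b$ on $(z,z+e)$ changes $(m(z),m(z+e))$ by at least $(-F(z),F(z))$, where $F=\eta\zeta(1-\zeta')+j\zeta'$. Therefore
\[
\cL m\ge(\cS-\tfrac b2\partial)m-b\,\partial\gamma,\qquad\gamma=F-\tfrac12m=\eta\,\zeta(\tfrac12-\zeta')+j\zeta' .
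\]
Also $\cL\bar\eta=\cS\bar\eta+b\,\partial j$.

Fix a large integer $J$, assume $\ell\ge40J$, and write $f^J=J^{-1}\sum_{0\le i<J}f(\cdot-ie)$. Let
\[
I_t=\cB_{T-t}(m^J_t,\bar\eta_t),\qquad\text{so that } I_T=0 .
\]
By \eqref{Bid} and positivity of the form, the drift of $I_t$ is at least
\begin{equation}\label{drift}
-(m^J,\bar\eta)-b\,\cB_{T-t}(\partial\gamma^J,\bar\eta)+b\,\cB_{T-t}(m^J,\partial j)+\Xi .
\end{equation}
Here $\Xi$ is the sum, over all clocks, of the rate times $\cB_{T-t}$ applied to the two increments.

Since $m\bar\eta=0$, we have $(m^J,\bar\eta)\le CJ\|\alpha\|^2$. Also $j\le\alpha$. The field $\zeta(\frac12-\zeta')$ is centred and $1$-dependent at each time. Separating the blocks on which $\eta$ is constant from the others gives
\[
\bE\|\gamma^J\|^2\le CJ\,\bE\|\alpha\|^2+C\Omega/J .
\]
A clock contributes to $\Xi$ only if it moves an $\eta$-particle, from a site $z$ with $\alpha(z)=1$. Both increments are then supported within distance $J+C$ of $z$. For $z_1,z_2$ in this range and $r\le T$, the Cauchy--Schwarz inequality gives
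\[
(W_r\ind_{z_1},S_r\ind_{z_2})\le C\phi(z_2)\Bigl(\sum_{z'}W_r(z'-z_1)S_r(z'-z_2)\Bigr)^{1/2}\le C_J\phi(z)e^{-cr}.
\]
The last inequality holds because the sum is the probability that two independent walks with different drifts are at the same site at time $r$. Thus $|\Xi|\le C_J\|\alpha\|^2$.

Put $\varepsilon=(T\Omega)^{-1}\int_0^T\bE\|\alpha_t\|^2dt\le1$. Integrating \eqref{drift} and using \eqref{Bbound}, we obtain
\begin{equation}\label{Iupper}
\bE I_0\le T\Omega\bigl(C_J\sqrt\varepsilon+CJ^{-1/2}\bigr).
\end{equation}

\emph{Step 3: the initial value.} We have $\bE I_0=\frac12\cB_T(\eta_0^J,\bar\eta_0)$. Take a pair satisfying \eqref{inversion}, and shift $z_1$ to the right by less than $J$. Then $\ell/40\le x_2-x_1\le2\ell$. Let $r$ satisfy $0\le br/2-(x_2-x_1)\le\sqrt\ell$. By Lemma \ref{l:app}(b), applied to the difference of the two walks,
\[
\sum_{z'}W_r(z'-z_1)S_r(z'-z_2)\ge c\ell^{-d/2}.
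\]
The terms with $|z'-z_2|>L\sqrt\ell$ sum to at most $C\ell^{-d/2}L^{-2}$, and $\phi\ge c_L$ on the other terms. Fixing $L$ large and integrating over $r$ gives $\cB_T(\ind_{z_1},\ind_{z_2})\ge c\ell^{-k/2}$. Hence
\[
\bE I_0\ge c\ell^{-k/2}|Q_\ell|^2\ge cT\Omega ,
\]
with $c$ independent of $J$.

Choose $J$ so that the last term in \eqref{Iupper} is at most half of this lower bound. Then $\varepsilon\ge c$. Finally, for large $M$ the mass of $\phi$ outside $Q_{M\ell}(0)$ is at most $c\Omega/2$. The lemma follows.
\end{proof}

\subsection{Misplaced sites far from the plane}

For a function $F(\eta)$ of the lane and a given $R$, write $\langle F\rangle_T=T^{-1}\int_0^T\bE[F(\eta_t)]_R\,dt$.

\begin{proposition}\label{p:thick}
There are $\delta,r_0,C>0$, depending only on $p$ and $u$, with the following property. Let the initial law be tempered, let $r,X\ge r_0$, and let $8MX\le T\le R^2$. Then
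\begin{equation}\label{thick}
\begin{split}
\langle G_r\rangle_T\le C\Bigl\{&\bigl\langle(|\tilde h|-r/4)^+\bigr\rangle_T+\Bigl(\frac1r+\frac1R+\frac X{R^2}\Bigr)\langle G\rangle_{3T}\\
&+\frac XT\,\bE[G_{\delta r}(\eta_0)]_R+\langle G_X\rangle_{3T}\Bigr\}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We may assume $r\le X$. Call a site with $|\psi|<X$ \emph{bad} if it is unstable at some scale $\ell\le8X$, and \emph{good} otherwise. Let $U(y)$ count the bad sites of lane $y$ with $|\psi|\ge r/4$.

\emph{Step 1: misplaced sites and bad sites.} Suppose a lane contains a good particle with $\psi\le-r$, and let $z$ be the leftmost one. By Lemma \ref{l:chain} there is no good hole to its right. Hence $H^+(z)\le r/2+1+U+G_X$. Since $\tilde h\le\psi(z)-1+H^+(z)$, the number of good particles with $\psi\le-r$ is at most
\[
|\psi(z)|-r+1\le(|\tilde h|-r/4)^++U+G_X .
\]
Good holes are treated in the same way. Therefore
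\begin{equation}\label{th1}
G_r\le2(|\tilde h|-r/4)^++3U+3G_X .
\end{equation}

\emph{Step 2: covering.} Put $r_1=8\delta r$, $\hat\alpha=\alpha\ind\{|\psi|\ge r_1\}$ and $\hat A(y)=\sum_x\hat\alpha(x,y)$. Suppose $z$ is counted by $U$ at time $t\le T$, and let $\ell$ be its smallest unstable scale. We use Lemma \ref{l:unstable} and the bound $\alpha\le1$. With conditional probability at least $c$, the set $\{\alpha=1\}$ fills a fraction at least $c$ of the cylinder $[t,t+M\ell]\times Q_{M\ell}(z)$.

The same is true for $\hat\alpha$, if $\delta$ is small and $r_0$ is large. Indeed, if $(1+|u|)M\ell\le r/8$, the cylinder avoids the strip $|\psi|<r_1$. Otherwise the strip fills at most a fraction $C\delta$ of it.

Consider the random set of all $(t,z)$ with $t\le T$ for which $\{\hat\alpha=1\}$ fills this fraction of such a cylinder, at some scale $\ell\le8X$. By Vitali's covering argument, the set is covered by fixed enlargements of a disjoint family of these cylinders. The cylinders lie in the time interval $[0,2T]$. The weight $\omega_R$ varies by a bounded factor on each enlarged cylinder, because $8MX\le R^2$. Taking expectations,
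\begin{equation}\label{th2}
\langle U\rangle_T\le C\langle\hat A\rangle_{2T}.
\end{equation}

\emph{Step 3: reduction to the direction of the drift.} Let $\beta(z)=\ind\{\eta(z)\ne\eta(z+e)\}$. If $\beta(z)=0$ and $\alpha(z)=1$, one exchange at $z$, of rate at least $c$, makes $\beta(z)=1$. Hence $\cL\beta+C\beta\ge c\alpha$. In particular $\bE\beta_{2T}\le C\int_{2T}^{2T+1}\bE\beta_t\,dt$, and so
\[
\int_0^{2T}\bE\alpha_t(z)\,dt\le C\int_0^{3T}\bE\beta_t(z)\,dt .
\]
Let $N(y)$ be the sum of $j(z)$ over the sites of lane $y$ with $|\psi|\ge r_1/2$. The patterns $01$ and $10$ alternate along a lane. So the sum of $\beta$ over the sites with $|\psi|\ge r_1$ is at most $2N+2$. It is at most $2N$, unless one of the two stretches $r_1/2<|\psi|<r_1-1$ consists entirely of misplaced sites. In that case $G\ge r_1/4$. Thus
\begin{equation}\label{th3}
\langle\hat A\rangle_{2T}\le C\langle N\rangle_{3T}+Cr^{-1}\langle G\rangle_{3T}.
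\end{equation}

\emph{Step 4: the current.} Choose a smooth, odd, nondecreasing function $g$ with $g'\le1$ and $|g''|\le C/r$. We require $g'=0$ on $[0,\delta r]\cup[3X,\infty)$ and $g'=1$ on $[r_1/4,2X]$. Put $\Phi(z)=\omega_R(y)g(\psi(z))$ and $\chi=\eta-\ind\{\psi>0\}$. For large $r_0$, $\Phi$ vanishes on the support of $\cS\ind\{\psi>0\}$. Therefore
\[
\frac d{dt}\bE\sum_z\Phi\chi_t=\bE\sum_z\chi_t\,\cS\Phi+b\,\bE\sum_zj_t\,\nabla_e\Phi .
\]
We have $\Phi\chi\le0$ and $\sum_z|\Phi\chi|\le3X[G_{\delta r}]_R$. Also $|\cS\Phi|\le C\omega_R\,(r^{-1}+R^{-1}+XR^{-2})$. Next, $\nabla_e\Phi\ge0$ everywhere, and $\nabla_e\Phi=\omega_R$ when $r_1/2\le|\psi|\le X$. Finally, the sites with $|\psi|>X$ contribute at most $G_X$ to $N$. Integrating over $[0,3T]$ bounds $\langle N\rangle_{3T}$ by a constant times the last three terms in \eqref{thick}. Combine this with \eqref{th1}--\eqref{th3}.
\end{proof}

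\section{Proofs for the planar measures}\label{s:pfplanar}

\begin{proof}[Proof of Theorem \ref{t:planar}]
Here $h_0(y)=\lfloor u\cdot y+a+\xi_y\rfloor$. So the $\tilde h_0(y)$ are independent, bounded and centred, and $G_r(\eta_0)=0$ for $r>1$. Put
\[
\gamma_r(T)=\limsup_{R\to\infty}\langle G_r\rangle_T .
\]
By \eqref{growth}, $\gamma_0(T)\le C\sqrt{1+T}$. By \eqref{harness} and \eqref{AG}, $\langle\tilde h^2\rangle_T\le C(1+\langle G\rangle_T)$ when $R^2\ge T$.

Apply Proposition \ref{p:thick} with $X=T/(8M)$. Use \eqref{tailgrowth} and the inequality $(|\tilde h|-r/4)^+\le\tilde h^2/r$. For large $r$ and $T$ this gives
\begin{equation}\label{gam}
\gamma_r(T)\le Cr^{-1}\bigl(1+\gamma_0(3T)\bigr)+CT^{-2}.
\end{equation}
Since $G\le2r+1+G_r$, one large choice of $r$ yields $\gamma_0(T)\le C+\frac13\gamma_0(3T)$. Iterating, we see that $\gamma_0$ is bounded. Then \eqref{gam} gives $\gamma_r(T)\le C/r+CT^{-2}$.

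We next pass from spatial averages to single lanes. Seen from $z$, the process has the law of the process for the plane $(u,-\psi(z))$. These processes are ordered in the intercept. Hence $\bE H_t^-(z)$ is a nondecreasing function of $\psi(z)$ alone, and $\bE H^+_t(z)$ is a nonincreasing one. It follows that $\bE G_{r+1}(\eta_t)(y)\le\bE G_r(\eta_t)(y')$ for all $y,y'$ and $r>0$. So for large $T$,
\[
\frac1T\int_0^T\sup_y\bE G_r(\eta_t)(y)\,dt\le\frac Cr+\frac C{T^2}\quad(r\ge1),\qquad
\frac1T\int_0^T\sup_y\bE A_t(y)\,dt\le C .
\]
The variance of $P_{\tau+t}\tilde h_0(y)$ is at most $C(1+\tau)^{-k/2}$. Together with \eqref{harness}, this gives the third bound of \eqref{planarbounds} under $\mu^T_{u,a}$. It also gives $\bE\tilde h(y)=0$.

The bound on $G_r$ shows that $h(y)$ and $P_\tau h(y)$ are approximated in $L^1(\mu^T_{u,a})$ by local functions, with an error that vanishes as $T$ and then the range tend to infinity. All the assertions therefore pass to a limit point $\nu$. It is stationary because the process is Feller.
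\end{proof}

Couple any tempered process with a stationary process of law $\nu$. Lemma \ref{l:coupling} and \eqref{planarbounds} then improve \eqref{growth} to
\begin{equation}\label{stable}
\bE G(\eta_t)\le P_t\bE G(\eta_0)+C .
\end{equation}
Insert \eqref{stable} and \eqref{AG} into \eqref{harness}. For deterministic tempered $\eta_0$ we get
\begin{equation}\label{harness2}
\bE\bigl|P_\tau h_t-P_{\tau+t}h_0\bigr|^2\le C\bigl[(1+\tau)^{-k/2}-(1+\tau+t)^{-k/2}\bigr]\bigl(1+\omega_{\sqrt{1+\tau+t}}*G(\eta_0)\bigr).
\end{equation}

\section{Proofs of the classification}\label{s:pfclass}

Let $\mu$ be an extremal stationary blocking measure. Let $(\eta_t)_{t\in\bR}$ be the corresponding stationary process, with natural filtration $(\cF_t)$. By extremality it is ergodic under time shifts \cite{L99}. In this section $R$ and $K$ are powers of $2$, and $G^0_r$ denotes $G_r$ for the plane $(0,0)$.

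\subsection{An a priori bound}

\begin{lemma}\label{l:apriori}
For each $\varepsilon>0$, almost surely, for all large $R$ and all integers $t\in[-R^2,0]$,
\[
\avg_{B_R}G^0_{\varepsilon R^2}(\eta_t)\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Constants here may depend on $\varepsilon$. By symmetry it suffices to treat particles. Say that $(R,t)$ \emph{fails} if $\eta_t$ has at least $n=\lceil\varepsilon|B_R|/2\rceil$ particles with $x\le-\varepsilon R^2$ and $y\in B_R$. Put $\vartheta=\varepsilon/(8b)$. We claim that if $(R,t)$ fails and $R$ is large, then
\begin{equation}\label{arrive}
\bP\bigl(G^0_{\varepsilon R^2/4}(\eta_{t+\tau})(0)\ge1\bigm|\cF_t\bigr)\ge c\qquad\text{for }\vartheta R^2\le\tau\le2\vartheta R^2 .
\end{equation}
By monotonicity we may delete all particles except $n$ of those above. Shift time so that $t=0$, and let $\mathcal N_{t'}(y)$ be the number of particles in lane $y$. As for the height, $\cL\mathcal N=\cA\mathcal N$. By Lemma \ref{l:app}(b), $c\le\bE\mathcal N_\tau(0)\le C$. Particles leave lane $y$ at rate at most $C\mathcal N(y)$, so
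\[
\operatorname{Var}\mathcal N_\tau(0)\le C\int_0^\tau(1+\tau-t')^{-1-k/2}\bigl(\omega_{\sqrt{1+\tau-t'}}*P_{t'}\mathcal N_0\bigr)(0)\,dt'\le CnR^{-k}\le C .
\]
Hence $\bP(\mathcal N_\tau(0)\ge1)\ge c$. For a small fixed $\theta>0$ we have $\cL\sum_ze^{\theta x}\eta(z)\le2b\theta\sum_ze^{\theta x}\eta(z)$. So the expected number of particles with $x>-\varepsilon R^2/4$ at time $\tau$ is at most $ne^{-\theta\varepsilon R^2/4}$. This proves \eqref{arrive}.

Fix $R_0\le R_1$, and let $\chi_t=\ind\{G^0_{\varepsilon R_0^2/4}(\eta_t)(0)\ge1\}$. Stop at the first integer time $t$ for which $(R,t)$ fails with $R_0\le R\le R_1$ and $-R^2\le t\le0$, if there is one. By \eqref{arrive}, with conditional probability at least $c$, the average of $\chi$ over $[-CR^2,CR^2]$ is at least $c$. The maximal ergodic inequality shows that the probability of such a failure is at most $C\bE\chi_0$. This bound does not depend on $R_1$. It tends to $0$ as $R_0\to\infty$, because $\mu$ is blocking.
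\end{proof}

Let $\cQ_R=[-R^2/2,R^2]\times B_R$. For a given plane define
\begin{align*}
Y_R&=[G(\eta_{-R^2})]_R,& f_R(t,\cdot)&=P_{t+R^2}h_{-R^2},\\
Z_R&=\sup_{\cQ_R}|f_R(t,y)-u\cdot y-a|,& V_{R,K}&=\avg_{B_{K^3R}}G^0_{R^2/(4K^5)}(\eta_{-R^2}).
\end{align*}
These are $\cF_{-R^2}$-measurable. We have $Y_R\le C\sum_{i\ge0}8^{-i}\avg_{B_{2^iR}}G(\eta_{-R^2})$, and $G\le G^0_X+2X+C(1+|a|+|y|)$ for every $X$. So Lemma \ref{l:apriori} implies that, for every plane and every $K$,
\begin{equation}\label{apriori}
Y_R=o(R^2)\quad\text{and}\quad V_{R,K}\to0\qquad\text{almost surely.}
\end{equation}
In particular $f_R$ is well defined for large $R$.

\subsection{From one scale to the next}

Put $\rho=R/K$. For a function $F$ of the lane and the configuration, write
\[
\langle F\rangle=\rho^{-2}\int_{-4\rho^2}^{-3\rho^2}\bE\bigl([F(\eta_t)]_\rho\bigm|\cF_{-R^2}\bigr)\,dt .
\]

\begin{lemma}\label{l:step}
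Fix a plane. Let $K$ be large, and let $R$ be large depending on $K$ and the plane. On the event $\{Y_R<\infty\}$ we have, for $-4\rho^2\le t\le0$ and $1\le\tau\le R^2$,
\begin{align}
\bE\bigl([G(\eta_t)]_\rho\bigm|\cF_{-R^2}\bigr)&\le C(1+Y_R),\label{st1}\\
\langle|P_\tau\tilde h|\rangle&\le CZ_R+C(K^{-3}+\tau^{-k/4})(1+Y_R),\label{st2}\\
\langle G_{K^3}\rangle&\le CK^{-3}(1+Y_R)+CZ_R+C_KV_{R,K},\label{st3}\\
\bE(Y_\rho\mid\cF_{-R^2})&\le CK^{-3}Y_R+C_K(1+Z_R+V_{R,K}).\label{st4}
\end{align}
The constants $C$ do not depend on $K$.
\end{lemma}

\begin{proof}
We work conditionally on $\cF_{-R^2}$. For the times in question, $\omega_\rho*P_{t+R^2}\le C\omega_R$. So \eqref{st1} follows from \eqref{stable}.

Let $\tilde f=f_R-u\cdot y-a$, and allow $\tau=0$ for the moment. Write $P_\tau\tilde h_t=\tilde f(t+\tau,\cdot)+\mathcal M$. By \eqref{harness2},
\[
\bE[\mathcal M^2]_\rho\le C(1+\tau)^{-k/2}(1+Y_R).
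\]
Outside $B_R$ we have $\omega_\rho\le CK^{-3}\omega_R$. Since $|\tilde h|\le G+1$, it follows that
\[
[|\tilde f(t+\tau,\cdot)|]_\rho\le CZ_R+CK^{-3}(1+Y_R).
\]
These two bounds give \eqref{st2}. Put $r=K^3$. Taking $\tau=0$ and using $(|\tilde h|-r/4)^+\le|\tilde f|+\mathcal M^2/r$, we also get
\[
\langle(|\tilde h|-r/4)^+\rangle\le CZ_R+CK^{-3}(1+Y_R).
\]

Let $X=K^{-3}\rho^2$, and apply \eqref{tailgrowth} from time $-R^2$. On $B_{K^3R}$ we have $G_{X/2}\le G^0_{X/4}$ when $R$ is large. Outside this ball, $\omega_\rho*P_{t+R^2}\le CK^{-3}\omega_R$. Hence
\[
\bE[G_X(\eta_t)]_\rho\le C_KV_{R,K}+CK^{-3}(1+Y_R).
\]
Now apply Proposition \ref{p:thick} to the process started at time $-4\rho^2$, with weight $\omega_\rho$, horizon $T=\rho^2$, and these values of $r$ and $X$. This gives \eqref{st3}.

Finally, apply \eqref{stable} from each time $t\in[-4\rho^2,-3\rho^2]$ to time $-\rho^2$. We obtain $\bE(Y_\rho\mid\cF_{-R^2})\le C(1+\langle G\rangle)$. Since $G\le2K^3+1+G_{K^3}$, \eqref{st4} follows from \eqref{st3}.
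\end{proof}

\subsection{Identification of the plane}

\begin{lemma}\label{l:plane}
There are a deterministic plane $(u,a)$, a sequence $R_n\to\infty$, and events $\cE_n\in\cF_{-R_n^2}$ such that
\[
\bP(\cE_n)\to1,\qquad\limsup_n\bE(Y_{R_n};\cE_n)<\infty,\qquad Z_{R_n}\to0\ \text{almost surely.}
\]
\end{lemma}

\begin{proof}
We first establish two implications along a sequence $R=R_n=K^n$. Here ``eventually'' means almost surely for all large $n$.

\emph{(I) Let $0<\kappa\le2$. If $Y_R\le R^\kappa$ eventually for some plane, then eventually}
\begin{equation}\label{incr}
\sup_{\cQ_R}|\nabla^i(f_R-f_{KR})|\le CR^{(\kappa-1)/2+0.05-i},\qquad i=0,1,2.
\end{equation}
Let $g=P_{R^2/4}\bigl(h_{-R^2}-P_{(K^2-1)R^2}h_{-K^2R^2}\bigr)$. By \eqref{harness2},
\[
\bE\bigl([g^2]_R\bigm|\cF_{-K^2R^2}\bigr)\le CR^{-k}(1+Y_{KR}).
\]
Since $k\ge1$, Markov's inequality and the Borel--Cantelli lemma give $[g^2]_R\le R^{\kappa-0.9}$ eventually. Now $f_R-f_{KR}=P_{t+3R^2/4}\,g$, so \eqref{incr} follows from Lemma \ref{l:app}(a).

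\emph{(II) Let $0\le\kappa<1$, and let $K$ be large depending on $u$. Suppose that $Z_R\le R^\kappa$ eventually for the deterministic plane $(u,a)$. Then there are increasing events $\cE_n\in\cF_{-R_n^2}$ with $\bP(\cE_n)\to1$ and $\bE(Y_{R_n};\cE_n)\le C_KR_n^\kappa$ for large $n$.}

Let $\cE_n$ be the event that $Z_R\le R^\kappa$, $V_{R,K}\le1$ and $Y_R\le R^2$ for all $R=R_i$ with $i\ge n$. Its probability tends to $1$ by \eqref{apriori}. Put $y_n=\bE(Y_{R_n};\cE_n)$, so that $y_n\le R_n^2$. Choose $K$ so that the coefficient $CK^{-3}$ in \eqref{st4} is at most $1/(2K^2)$. Then for large $n$,
\[
y_{n-1}\le\frac{y_n}{2K^2}+C_KR_n^\kappa .
\]
Iteration proves (II).

\emph{The slope.} By \eqref{apriori}, (I) applies with the plane $(0,0)$, $K=2$ and $\kappa=2$. Moreover, $\sup_{\cQ_R}|\nabla^2f_R|\le CR^{-2}(1+Y_R)\to0$, and $\partial_tf_R=\cA f_R$ is a combination of second differences. Sum \eqref{incr} over scales. The spatial gradient of $f_R$ converges to a random vector $\mathbf u$ that does not depend on $(t,y)$. Eventually, on $\cQ_R$,
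\[
|\nabla f_R-\mathbf u|\le CR^{-0.45},\qquad|\partial_tf_R|\le CR^{-1.45},\qquad|f_R(0,0)|\le R^{0.56}.
\]
For fixed $t>0$ and $y$, \eqref{harness2} and \eqref{apriori} show that
\begin{equation}\label{shift}
P_{R^2}h_{t-R^2}(y)-f_R(t,y)\to0\quad\text{in probability.}
\end{equation}
The first term is $f_R(0,y)$ evaluated on the trajectory shifted by time $t$. So $\mathbf u$ is invariant under time shifts, and by ergodicity it equals a constant $u$. For the plane $(u,0)$ we conclude that $Z_R\le R^{0.58}$ eventually.

\emph{The intercept.} Fix $K$ as in (II). By (II) and the Borel--Cantelli lemma, $Y_{R_n}\le R_n^{0.6}$ eventually for the plane $(u,0)$. By (I), eventually
\[
\sup_{\cQ_{R_n}}|f_{R_n}-f_{R_{n+1}}|\le CR_n^{-0.15}.
\]
Hence $f_{R_n}$ converges. Its limit has gradient $u$ and does not depend on $t$, so it equals $u\cdot y+\mathbf a$. By \eqref{shift} and ergodicity, $\mathbf a$ is a constant $a$. For the plane $(u,a)$ we have $Z_{R_n}\to0$ almost surely. A second application of (II), with $\kappa=0$, completes the proof.
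\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take the plane from Lemma \ref{l:plane}, and let $\nu$ be any limit point of $\mu^T_{u,a}$. We show that $\mu=\nu$.

Fix a large $K$, unrelated to the one used above. Put $R=R_n$, $\rho=R/K$, $r=K^3$ and $\tau=K^{12}$. By \eqref{apriori} and Lemma \ref{l:plane}, we can shrink $\cE_n$ within $\cF_{-R^2}$ so that $Z_R+V_{R,K}$ tends to $0$ uniformly on $\cE_n$, while still $\bP(\cE_n)\to1$. At time $-R^2$, start a process $\zeta$ with law $\nu$, independently of the past, and couple it with $\eta$. Primes refer to $\zeta$, and $\langle\cdot\rangle$ is extended to the coupled process.

Let $\Lambda_y=\{z':|y'-y|\le L,\ |\psi(z')|<r\}$. Let $O(y)$ be the indicator that $\Lambda_y$ contains two opposite discrepancies. In each lane, the number of positive discrepancies minus the number of negative ones is $h'-h$. If $O(y)=0$, one of the two signs is absent from $\Lambda_y$. Therefore
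\begin{equation}\label{Dbound}
\begin{split}
P_\tau D(y)\le{}&|P_\tau\tilde h(y)|+|P_\tau\tilde h'(y)|+2P_\tau(G_r+G_r')(y)\\
&+2\sum_{|y'|>L}P_\tau(y')(G+G')(y+y')+2(2r+1)O(y).
\end{split}
\end{equation}
Choose $L$ so that $\sum_{|y'|>L}P_\tau(y')(1+|y'|)^{k+3}\le K^{-3}$. Apply $\langle\cdot\rangle$, and use \eqref{st1}--\eqref{st3} and \eqref{planarbounds}. The first four terms on the right of \eqref{Dbound} contribute at most
\[
CK^{-3}(1+Y_R)+CZ_R+C_KV_{R,K}.
\]

For the last term, note that $D\le G+G'$ and $|\cA\omega_\rho|\le C\rho^{-2}\omega_\rho$. Lemma \ref{l:coupling} and \eqref{st1} give
\[
\int_{-4\rho^2}^{-2\rho^2}\bE\bigl([\cR_t]_\rho\bigm|\cF_{-R^2}\bigr)\,dt\le C(1+Y_R).
\]
By the second part of Lemma \ref{l:coupling}, $\langle O\rangle\le C_K\rho^{-2}(1+Y_R)$.

Fix a lane $y$. For large $n$ and $t\in[-4\rho^2,-3\rho^2]$ we have $P_{-t}(\cdot-y)\le C\omega_\rho\le C\,\omega_\rho*P_\tau$. So Lemma \ref{l:coupling} gives $\bE(D_0(y)\mid\cF_{-R^2})\le C\langle P_\tau D\rangle$. Altogether,
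\[
\limsup_{n\to\infty}\bE\bigl(D_0(y);\cE_n\bigr)\le C'K^{-3},
\]
where $C'$ does not depend on $K$. Now $\eta_0$ has law $\mu$, $\zeta_0$ has law $\nu$, and $K$ is arbitrary. Hence $\mu$ and $\nu$ agree on every finite set of lanes, and $\mu=\nu$.

Conversely, fix any plane $(u,a)$ and a limit point $\nu$ of $\mu^T_{u,a}$. Decompose $\nu$ into extremal stationary measures. Almost every component is blocking. By what we have proved, it equals every limit point for some plane $(u',a')$. Under this component, $P_\tau h(y)\to u'\cdot y+a'$ in probability, by \eqref{planarbounds}. Under $\nu$, we have $P_\tau h(y)\to u\cdot y+a$ almost surely along a subsequence. So $(u',a')=(u,a)$ for almost every component. It follows that all limit points of $\mu^T_{u,a}$ coincide and are extremal.

Different planes give different mean heights. The last assertion follows by decomposing an arbitrary stationary blocking measure into extremal ones.
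\end{proof}

\begin{proof}[Proof of Corollary \ref{c:BL}]
Let $v=(1,-u)$. By construction, $\mu_{u,a}$ seen from $z$ is $\mu_{u,\,a-z\cdot v}$. For $a<a'$, the measures $\mu_{u,a}$ and $\mu_{u,a'}$ have an ordered coupling. Comparing mean heights shows that this coupling has $a'-a$ expected discrepancies in each lane. So probabilities of local events are Lipschitz functions of $a$, and $\mu_{u,a}$ is $v$-homogeneous. The limiting densities are $0$ and $1$ by \eqref{planarbounds}. Every vector with a positive first coordinate is a positive multiple of some $(1,-u)$.
\end{proof}

\appendix
\chapter{Heat Kernel and Weights}\label{a:heat}

\begin{lemma}\label{l:app}
\begin{enumerate}
\item[(a)] For all $i,n\ge0$,
\[
|\nabla^iP_t(y)|\le C_{i,n}(1+t)^{-(k+i)/2}\bigl(1+|y|/\sqrt{1+t}\bigr)^{-n}.
\]
In particular, $|\nabla^iP_t|\le C_i(1+t)^{-i/2}\omega_{\sqrt{1+t}}$.
\item[(b)] Let $X_t$ be a finite range continuous time random walk on $\bZ^n$, started at $0$, whose jumps generate $\bZ^n$. Then $\bP(X_t=z)\le Ct^{-n/2}$. For each $L$ and all large $t$, $\bP(X_t=z)\ge c_Lt^{-n/2}$ whenever $|z-\bE X_t|\le L\sqrt t$.
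\item[(c)] The weights satisfy $\sum_y\omega_R(y)\asymp1$, $|\nabla^i\omega_R|\le CR^{-i}\omega_R$ for $i=1,2$, and
\[
\omega_R(y+y')\le C\omega_R(y)(1+|y'|/R)^{k+3},\qquad\omega_R*\omega_{R'}\le C\omega_{R+R'} .
\]
Also $\omega_R\asymp\omega_{R'}$ when $R\asymp R'$.
\item[(d)] Let $1\le K\le R$ and $t\le2R^2$. Then $\omega_{R/K}\le CK^{-3}\omega_R$ outside $B_R$, and $\omega_{R/K}*P_t\le CK^{-3}\omega_R$ outside $B_{K^3R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Fourier transform of $P_t$ is $e^{-t\lambda(\theta)}$, where $\lambda(\theta)=\sum_ws(w)(1-\cos\theta\cdot\bar w)$. Irreducibility gives $\lambda(\theta)\ge c|\theta|^2$ on $[-\pi,\pi]^k$, and symmetry gives $|D\lambda(\theta)|\le C|\theta|$. Each difference in $y$ multiplies the transform by a smooth factor that vanishes at $0$. So the derivatives of order $n$ of the transform of $\nabla^iP_t$ are bounded by $C(1+t)^{(n-i)/2}e^{-ct|\theta|^2}$. Integrate by parts in the inversion formula.

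(b) This follows from the local central limit theorem for lattice walks, since the law of $X_1$ is strongly aperiodic; see \cite{Sp76,LL}.

(c) Only the convolution bound needs comment. Suppose $R\le R'$. For $|y|\le R'$, use $\sup\omega_{R'}\le R'^{-k}$. For $|y|>R'$, one of the two factors is evaluated at distance at least $|y|/2$ from the origin, where it is at most $CR'^3|y|^{-k-3}$.

(d) The first bound is immediate from the definition. For the second, split the convolution as in (c), and apply (a) with $n=k+4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABBS} G.~Amir, C.~Bahadoran, O.~Busani and E.~Saada. Invariant measures for multilane exclusion process. arXiv:2105.12974.
\bibitem{BL} M.~Bramson and T.~M.~Liggett. Exclusion processes in higher dimensions: stationary measures and convergence. \emph{Ann. Probab.} 33 (2005), 2255--2313.
\bibitem{BLM} M.~Bramson, T.~M.~Liggett and T.~Mountford. Characterization of stationary measures for one-dimensional exclusion processes. \emph{Ann. Probab.} 30 (2002), 1539--1575.
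\bibitem{BM} M.~Bramson and T.~Mountford. Stationary blocking measures for one-dimensional nonzero mean exclusion processes. \emph{Ann. Probab.} 30 (2002), 1082--1130.
\bibitem{FLS} P.~A.~Ferrari, J.~L.~Lebowitz and E.~Speer. Blocking measures for asymmetric exclusion processes via coupling. \emph{Bernoulli} 7 (2001), 935--950.
\bibitem{FN} P.~A.~Ferrari and B.~M.~Niederhauser. Harness processes and harmonic crystals. \emph{Stochastic Process. Appl.} 116 (2006), 939--956.
\bibitem{Ham} J.~M.~Hammersley. Harnesses. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~III (1967), 89--117.
\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{L76} T.~M.~Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.} 4 (1976), 339--356.
\bibitem{L85} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
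\bibitem{L99} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem{Re} F.~Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\bZ^d$. \emph{Comm. Math. Phys.} 140 (1991), 417--448.
\bibitem{SZ} T.~Sepp\"al\"ainen and Y.~Zhai. Hammersley's harness process: invariant distributions and height fluctuations. arXiv:1504.07139.
\bibitem{Sp} F.~Spitzer. Interaction of Markov processes. \emph{Adv. Math.} 5 (1970), 246--290.
\bibitem{Sp76} F.~Spitzer. \emph{Principles of Random Walk}, second edition. Springer, 1976.
\bibitem{Ta} L.~Tartar. \emph{From Hyperbolic Systems to Kinetic Theory}. Springer, 2008.
\bibitem{Zh} Y.~Zhai. \emph{Discrete Time Harness Processes}. Ph.D. thesis, 2015. arXiv:1506.02116.
\end{thebibliography}

\end{document}
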